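# The inviscid limit for degenerate lakes: arbitrary boundary conditions and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the viscous lake equations when the depth vanishes at the shore like $\operatorname{dist}(x,\partial\Omega)^\alpha$. For every $\alpha>0$ and every inviscid flow with bounded potential vorticity, we prove that the vanishing viscosity limit holds under any impermeable boundary condition that respects the energy inequality. This includes the no-slip condition, and no Kato-type hypothesis is needed. For the boundary condition of Al Taki and Lacave and Lipschitz potential vorticity, we replace their rate $\mu^{1/2}$ by the optimal one: $\mu^{(3+\alpha)/4}$ if $\alpha<1$, $\mu|\log\mu|^{1/2}$ if $\alpha=1$, and $\mu$ if $\alpha>1$. We also construct global classical inviscid solutions whose potential vorticity need not be compactly supported.

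## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^2$ be a bounded connected $C^3$ domain. Islands are allowed. The depth is $b=c\varphi^\alpha$ with $\alpha>0$ and $c,\varphi\in C^3(\overline\Omega)$. We assume that $c>0$ on $\overline\Omega$, that $\varphi>0$ in $\Omega$, and that $\varphi=0$, $\nabla\varphi\ne0$ on $\partial\Omega$. Replacing $\varphi$ by $c^{1/\alpha}\varphi$, we take $b=\varphi^\alpha$.

The viscous lake equations are
$$\partial_tu^\mu+u^\mu\cdot\nabla u^\mu-\frac\mu b\operatorname{div}\big(b\,\Sigma(u^\mu)\big)+\nabla p^\mu=0,\qquad \operatorname{div}(bu^\mu)=0,\qquad bu^\mu\cdot n|_{\partial\Omega}=0 .$$
Here $0<\mu\le1$, $\Sigma(v)=2Dv+\lambda(\operatorname{div}v)\mathrm{Id}$, $Dv$ is the symmetric gradient, and $\lambda\ge-1$ is fixed. The model of [1] is $\lambda=2$, and that of [10] is $\lambda=-1$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2_b=L^2(\Omega,b\,dx)$, and $\|\cdot\|_p$ for the **unweighted** $L^p$ norm. Set $v^\perp=(-v_2,v_1)$ and
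$$H=\{v\in L^2_b:(v,\nabla q)=0\ \ \forall q\in H^1(\Omega)\},\qquad V=\{v\in H:\nabla v\in L^2_b\},\qquad \mathcal T=H\cap W^{1,\infty}(\Omega).$$
Let $\mathcal T_c$ consist of the elements of $\mathcal T$ with compact support in $\Omega$. Let $P$ be the orthogonal projection of $L^2_b$ onto $H$. The viscous form is $a(v,w)=\int b\,\Sigma(v):\nabla w$. If $D^0v$ is the trace-free part of $Dv$, then
$$a(v,v)=2\|D^0v\|^2+(1+\lambda)\|\operatorname{div}v\|^2 .$$

**Definition.** An *energy solution* with initial value $u_0^\mu\in H$ is a weakly continuous map $u^\mu:[0,T]\to H$ that belongs to $L^2(0,T;V)$ and satisfies, for all $t$ and all $\Phi\in\mathcal T_c$,
$$(u^\mu(t),\Phi)-(u_0^\mu,\Phi)=\int_0^t\big[(u^\mu\cdot\nabla\Phi,u^\mu)-\mu a(u^\mu,\Phi)\big],\tag{1}$$
$$\|u^\mu(t)\|^2+2\mu\int_0^ta(u^\mu,u^\mu)\le\|u_0^\mu\|^2 .\tag{2}$$
It is *free* if (1) holds for all $\Phi\in\mathcal T$. It is *no-slip* if $u^\mu(t)$ lies in the closure of $\mathcal T_c$ in $V$ for a.e. $t$.

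An energy solution is subject to no tangential boundary condition. The class therefore contains Leray solutions with no slip, and with nonnegative Navier friction of any size. Free and no-slip solutions exist for all data (Lemma 7). For $\alpha>0$ the friction term in [1] carries the factor $b$ and vanishes, so the problem studied there is the free one. We never use uniqueness for the viscous problem.

A *Yudovich solution* of the inviscid equations is a field $u\in C([0,T];H)$ with bounded potential vorticity $\omega=b^{-1}\operatorname{curl}u$ such that
$$\partial_tu+P\big((\operatorname{curl}u)\,u^\perp\big)=0 .$$
By Lemma 10 below, this is equivalent to $\partial_tu+P(u\cdot\nabla u)=0$.

### 1.2 Previous results

Yudovich solutions for degenerate lakes are due to Bresch and Métivier [4], and with islands to Lacave, Nguyen and Pausader [12]. Weak viscous solutions for Muckenhoupt depths are due to Al Taki [2]. To my knowledge, the best results on the inviscid limit for degenerate lakes are the following.

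* **Al Taki and Lacave [1]** take $\Omega$ simply connected and $\omega_0\in C^1_c(\Omega)$, and construct a global $C^1$ solution. For $0<\alpha<1/2$ and the free boundary condition they prove
$$\sup_{[0,T]}\|u^\mu-u\|\le C\big(\|u^\mu_0-u_0\|+\mu^{1/2}\big).$$
Their closing remark explains why their argument does not reach Yudovich solutions.
* **Jiu, Niu and Wu [10]** take $\Omega$ simply connected, $\alpha\ge2$, and a Navier condition. For bounded initial potential vorticity, assumed also for the viscous flow, they give the bound
$$\|u^\mu(t)-u(t)\|^2\le C\big(\|u_0^\mu-u_0\|^2+\mu t\big)^{\exp(-Ct)}.$$

Neither paper treats the no-slip condition or the range $1/2\le\alpha<2$. That range contains the beach of finite nonzero slope, $\alpha=1$. For constant depth the no-slip limit is a classical open problem; see Kato's criterion [11] and the unconditional bounds of Vasseur and Yang [13].

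### 1.3 New results

Let $u_0\in H$ with $\omega_0=b^{-1}\operatorname{curl}u_0\in L^\infty(\Omega)$. Let $T>0$, and let $u$ be the Yudovich solution. The constants below may depend on the lake, $\lambda$, $u_0$ and $T$. They do not depend on $\mu$, on $u_0^\mu$, or on the choice of viscous solution.

**Theorem 1 (unconditional inviscid limit).** *Let $\alpha>0$ and $\sigma=\min(\alpha,1)$. For any energy solution, in particular any no-slip solution, set*
$$E(t)=\|u^\mu(t)-u(t)\|^2+\mu\int_0^ta(u^\mu,u^\mu),\qquad e_\mu=\|u^\mu_0-u_0\|^2+\mu^\sigma .$$

*(i) If $e_\mu\le1$, then $E(t)\le C\,e_\mu^{\exp(-Ct)}$ on $[0,T]$.*

*(ii) If $\omega_0$ is Hölder continuous on $\overline\Omega$, then $E(t)\le Ce_\mu$ on $[0,T]$.*

**Theorem 2 (sharp rate).** *Let $\omega_0$ be Lipschitz, and set*
$$R_\alpha(\mu)=\begin{cases}\mu^{(3+\alpha)/4},&0<\alpha<1,\\ \mu|\log\mu|^{1/2},&\alpha=1,\\ \mu,&\alpha>1.\end{cases}$$
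*The following hold for all sufficiently small $\mu$.*

*(i) Every free solution satisfies*
$$\sup_{[0,T]}\|u^\mu-u\|\le C\big(\|u_0^\mu-u_0\|+R_\alpha(\mu)\big).$$
*If $\alpha\ge1$, every energy solution satisfies this bound.*

*(ii) Suppose $\kappa u_0\not\equiv0$ on $\partial\Omega$, where $\kappa$ is the curvature. Then there is $c>0$ such that every energy solution, with any initial value, satisfies*
$$\sup_{[0,T]}\|u^\mu-u\|\ge c\,R_\alpha(\mu).$$

By Stokes' formula, the hypothesis in (ii) holds in a disc whenever $\int b\omega_0\neq0$. The rate is thus already optimal for the data considered in [1]. As $\alpha\to0$, its exponent tends to the value $3/4$ known for Navier–Stokes with Navier conditions [9].

**Theorem 3 (inviscid solutions).** *The Yudovich solution exists and is unique for every $T$. Moreover:*

* *if $\omega_0$ is Hölder continuous, then $u\in C([0,T];C^1(\overline\Omega))$;*
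* *if $\omega_0$ is Lipschitz, then so is $\omega$;*
* *if $\omega_0\in C^1(\overline\Omega)$, then $u,\omega\in C^1([0,T]\times\overline\Omega)$.*

The first sentence of Theorem 3 is essentially in [4, 12], and we include a short proof under our hypotheses. The rest removes compact support and simple connectedness from [1, Theorem 2.2].

### 1.4 Method

We use Kato's corrector [11] with thickness $\delta=c_0\mu$. For small $c_0$, its quadratic term can be absorbed by the viscosity, as in the background flow method [6] and in the small obstacle limit [8]. The dissipation of the corrector is of order $\mu\delta^{\alpha-1}\sim\mu^\alpha$. This is of order one for constant depth, but it tends to zero when $\alpha>0$.

The absorption normally relies on Hardy's inequality, and hence on the no-slip condition. In Lemma 6 we replace it by a tangential cancellation that needs only impermeability.

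## 2. Analysis near the shore

### 2.1 An averaging operator

Put $S_\delta=\{0<\varphi<\delta\}$, $\tau=\nabla^\perp\varphi$ and $\partial_\tau=\tau\cdot\nabla$. Fix a small $\delta_0<1$ and let $S=S_{\delta_0}$. The flow of $\nabla\varphi/|\nabla\varphi|^2$ gives $C^2$ coordinates $(x',y)\in\partial\Omega\times[0,\delta_0]$ on $\overline S$, with $y=\varphi$. Define
$$Av(x',y)=\int_0^1r^\alpha\,\frac{v\cdot\tau}{|\tau|^2}(x',ry)\,dr .$$

The dilation $g\mapsto g(r\,\cdot)$ has norm at most $r^{-(1+\gamma)/2}$ on $L^2((0,\delta),y^\gamma dy)$. Apply Minkowski's inequality with $\gamma=0$ or $\gamma=\alpha$, and differentiate under the integral. Uniformly in $\delta\le\delta_0$, we get
$$\|Av\|_X\le C\|v\|_X,\qquad\|\nabla Av\|_X\le C(\|v\|_X+\|\nabla v\|_X)\tag{3}$$
for $X=L^2(S_\delta)$ and $X=L^2_b(S_\delta)$. These bounds are immediate for $X=L^\infty(S_\delta)$. Also, $A$ is bounded on Hölder spaces.

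Let $v\in H$. The extension of $bv$ by zero is divergence free in $\mathbb R^2$. Hence $bv=\nabla^\perp\psi$, where $\psi\in H^1(\Omega)$ is constant on each boundary component. On each component of $S$ we subtract that constant. Since $\partial_y\psi=b\,v\cdot\tau/|\tau|^2$, we obtain $\psi=\varphi^{1+\alpha}Av$. Thus $Av$ is the unknown used in [4]. It follows that
$$v=(1+\alpha)(Av)\tau+\varphi\nabla^\perp Av,\qquad v\cdot\nabla\varphi=-\varphi\,\partial_\tau Av\qquad\text{in }S.\tag{4}$$
The constraint $\operatorname{div}(bv)=0$ also reads
$$\operatorname{div}v=-\alpha\,\frac{v\cdot\nabla\varphi}{\varphi}\qquad\text{in }\Omega.\tag{5}$$

If $m$ is a Lipschitz function that is constant on $[\delta_0/2,\infty)$, then
$$m(\varphi)v+\varphi m'(\varphi)(Av)\tau\in H.\tag{6}$$
Indeed, after subtracting that constant from $m$, this field is $b^{-1}\nabla^\perp(m(\varphi)\psi)$, and $m(\varphi)\psi\in H^1_0(\Omega)$.

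Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. For a function $\theta$, write $\tilde\theta(r)=r\theta'(r)$. For $\delta\le\delta_0/2$, define the corrector
$$B_\delta v=\chi(\varphi/\delta)\,v+\tilde\chi(\varphi/\delta)\,(Av)\tau\in H .$$
It vanishes outside $S_\delta$ and equals $v$ on $S_{\delta/2}$. By (3), $\|B_\delta v\|\to0$ as $\delta\to0$. Mollifying $b(v-B_\delta v)$ and dividing by $b$ shows that $\mathcal T_c\cap C^2$ is dense in $H$.

### 2.2 Three estimates

**Lemma 4 (Korn inequality).** *For $w\in V$, one has $\|\nabla w\|^2\le C\big(a(w,w)+\|w\|^2\big)$. The embedding $V\subset H$ is compact.*

*Proof.* If $g(\delta_0)=0$, integration by parts gives
$$\alpha\int_\epsilon^{\delta_0}y^{\alpha-1}g^2\le2\int_\epsilon^{\delta_0}y^\alpha|gg'| .$$
Using a fixed cutoff and letting $\epsilon\to0$, we deduce
$$\int\varphi^{\alpha-1}|w|^2\le C\|w\|(\|w\|+\|\nabla w\|).\tag{7}$$
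Together with Rellich's theorem in the interior, this proves compactness.

Next let $g=w\cdot\nabla\varphi$. In $S$ we have $\partial_yg=\frac12\operatorname{div}w+O(|D^0w|+|w|)$. By (5),
$$|\partial_y(y^{\alpha/2}g)|\le Cy^{\alpha/2}(|D^0w|+|w|).$$
Also by (5), $y^{\alpha/2-1}g\in L^2(S)$, so $y^{\alpha/2}g$ has zero trace at $y=0$. The classical Hardy inequality in $S$, and (5) outside $S$, give
$$\|\operatorname{div}w\|\le C(\|D^0w\|+\|w\|).\tag{8}$$

Finally, for $h\in C^2_c(\Omega)$, integration by parts and density give
$$\int h\,\partial_iw_j\,\partial_jw_i=\int\nabla^2h(w,w)+2\int(w\cdot\nabla h)\operatorname{div}w+\int h(\operatorname{div}w)^2 .$$
Take $h=k(\varphi)$ with $k(y)=y^\alpha(1-\chi(y/\delta))$. Then $|k^{(j)}|\le Cy^{\alpha-j}$ for $j\le2$, uniformly in $\delta$, and
$$\nabla^2h(w,w)=k''\,(w\cdot\nabla\varphi)^2+k'\,\nabla^2\varphi(w,w).$$
Use (5) and the identity $|\nabla w|^2=2|Dw|^2-\partial_iw_j\partial_jw_i$, and let $\delta\to0$. This yields
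$$\|\nabla w\|^2\le2\|D^0w\|^2+C\|\operatorname{div}w\|^2+C\int\varphi^{\alpha-1}|w|^2 .$$
We conclude by (7), (8) and Young's inequality. ∎

**Lemma 5.** *If $0<\alpha<1$, then $\|PF\|_2\le C\|F\|_2$.*

*Proof.* Let $z=PF$ and $m(y)=(\min(y,\delta_1)+\epsilon)^{-\alpha}$. Let $|\cdot|_m$ be the norm of $L^2(m(\varphi)b\,dx)$.

Since $m$ is nonincreasing, dilation by $r\le1$ has norm at most $r^{-(1+\alpha)/2}$ on $L^2((0,\delta_1),m\,y^\alpha dy)$. Along each coordinate line in $S_{\delta_1}$, both $|\tau|$ and the Jacobian vary by a factor $1+O(\delta_1)$. Therefore
$$\big|\mathbf 1_{S_{\delta_1}}(Az)\tau\big|_m\le(1+C\delta_1)\frac2{1+\alpha}|z|_m .$$
Because $\alpha<1$, we can fix $\delta_1\le\delta_0/2$ with $q:=(1+C\delta_1)\frac{2\alpha}{1+\alpha}<1$.

By (6), $\Phi=mz+\varphi m'(Az)\tau$ belongs to $H$, so $(z,\Phi)=(F,\Phi)$. Since $|ym'|\le\alpha m\mathbf 1_{y<\delta_1}$, we get
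$$(1-q)|z|_m^2\le(1+q)|F|_m|z|_m .$$
As $\epsilon\to0$, the weight $m(\varphi)b$ increases to a function bounded above and below by positive constants. The claim follows. ∎

**Lemma 6 (corrector).** *Let $z\in\mathcal T$ satisfy $\|z\|_\infty+\|\nabla z\|_2\le M$ and $\|z\|_{W^{1,\infty}}\le L$. Put $v=B_\delta z$. Then $z-v\in\mathcal T_c$ and*
$$\|v\|_\infty\le CM,\qquad\|\nabla v\|^2\le CM^2\delta^{\alpha-1},\qquad\|(z-v)\cdot\nabla v\|_2\le CM^2 .\tag{9}$$
*Moreover, for every $w\in V$,*
$$|(w\cdot\nabla v,w)|\le CL\int_{S_\delta}b|w|^2+CM\delta\int_{S_\delta}b\,(|w|^2+|\nabla w|^2).\tag{10}$$
*The constant $C$ depends only on the lake.*

*Proof.* The field $v$ is a sum of two terms $\theta(\varphi/\delta)g$, with $(\theta,g)=(\chi,z)$ and $(\theta,g)=(\tilde\chi,(Az)\tau)$. By (3), on $S$ we have
$$\|g\|_\infty+\|\nabla g\|_2\le CM,\qquad\|g\|_{W^{1,\infty}}\le CL .$$
This gives $z-v\in\mathcal T_c$ and the first two bounds in (9).

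For $w\in V$ put $W=Aw$. By (4),
$$w\cdot\nabla\big(\theta(\varphi/\delta)g\big)=\theta(\varphi/\delta)\,w\cdot\nabla g-\tilde\theta(\varphi/\delta)\,(\partial_\tau W)\,g .\tag{11}$$
For $w=z-v$ we have $W=(1-\chi(\varphi/\delta))Az$, so $|\partial_\tau W|\le|\partial_\tau Az|$. This gives the third bound in (9).

To prove (10), pair (11) with $bw$. The first term contributes at most $CL\int_{S_\delta}b|w|^2$. In the second, substitute the expression (4) for $w$:
$$\int b\tilde\theta\,(\partial_\tau W)\,g\cdot w=\frac{1+\alpha}2\int b\tilde\theta\,(g\cdot\tau)\,\partial_\tau(W^2)+\int b\tilde\theta\,\varphi\,(\partial_\tau W)\,g\cdot\nabla^\perp W .$$
The last integral is bounded by $CM\delta\int_{S_\delta}b|\nabla W|^2$.

The field $b\,\tilde\theta(\varphi/\delta)\,\tau$ is divergence free and compactly supported in $S$. Hence
$$\Big|\int b\tilde\theta\,(g\cdot\tau)\,\partial_\tau(W^2)\Big|=\Big|\int b\tilde\theta\,W^2\,\partial_\tau(g\cdot\tau)\Big|\le CL\int_{S_\delta}bW^2 .$$
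Now apply (3) to $W=Aw$. ∎

## 3. Viscous solutions and relative energy

**Lemma 7.** *For every $u_0^\mu\in H$ there exist a free solution and a no-slip solution. If $\alpha\ge1$, every energy solution is free.*

*Proof.* Let $\mathcal T_*$ be $\mathcal T$ or $\mathcal T_c$. Since $V$ is separable, there is a countable family $\{\Phi_j\}\subset\mathcal T_*$ such that each element of $\mathcal T_*$ is the $V$-limit of a sequence from the family that is bounded in $W^{1,\infty}$. The family is dense in $H$.

The Galerkin approximations $u_n$ on its finite spans satisfy (2), because $(u_n\cdot\nabla u_n,u_n)=0$. By Lemma 4 they are bounded in $L^2(0,T;V)$. For each $j$, the functions $(u_n,\Phi_j)$ are equicontinuous in time. A subsequence therefore converges weakly in $H$, uniformly in $t$. It also converges weakly in $L^2(0,T;V)$ and, by compactness of $V\subset H$, strongly in $L^2(0,T;H)$. The limit satisfies (2), and satisfies (1) for all $\Phi\in\mathcal T_*$. For a.e. $t$ it lies in the $V$-closure of $\mathcal T_*$.

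Now let $\alpha\ge1$ and $\Phi\in\mathcal T$. Test (1) with $\Phi-B_\delta\Phi$ and let $\delta\to0$. We have $\|B_\delta\Phi\|\to0$. By (10), $(u^\mu\cdot\nabla B_\delta\Phi,u^\mu)\to0$ in $L^1(0,T)$. By (9),
$$|a(u^\mu,B_\delta\Phi)|\le C\|\nabla u^\mu\|_{L^2_b(S_\delta)}\to0\quad\text{in }L^1(0,T).$$
Thus (1) holds for $\Phi$. ∎

**Lemma 8.** *Let $u^\mu$ be an energy solution. Let $U:[0,T]\to\mathcal T_c$ be bounded in $W^{1,\infty}$ and Lipschitz with values in $H$, and put $w=u^\mu-U$. Then $\|w\|^2-\|u^\mu\|^2$ is absolutely continuous, and*
$$\frac d{dt}\big(\|w\|^2-\|u^\mu\|^2\big)=-2(\partial_tU+u^\mu\cdot\nabla U,w)+2\mu a(u^\mu,U).\tag{12}$$
*For free solutions, $U$ may take values in $\mathcal T$.*

*Proof.* On an interval $[t_i,t_{i+1}]$ of a partition, the increment of $(u^\mu,U)$ is
$$\big(u^\mu(t_{i+1})-u^\mu(t_i),U(t_i)\big)+\int_{t_i}^{t_{i+1}}\big(u^\mu(t_{i+1}),\partial_tU\big).$$
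Apply (1) to the first term, sum, and let the mesh tend to zero. The map $u^\mu$ is weakly continuous in $H$, and $\nabla U$ is weak-$*$ continuous in $L^\infty$. Dominated convergence therefore gives the integrated form of
$$\frac d{dt}(u^\mu,U)=(u^\mu,\partial_tU)+(u^\mu\cdot\nabla U,u^\mu)-\mu a(u^\mu,U).$$
Now use $\|w\|^2-\|u^\mu\|^2=\|U\|^2-2(u^\mu,U)$ and $(u^\mu\cdot\nabla U,U)=0$. ∎

The energy inequality is assumed only from time $0$. To restart estimates at later times, we carry along the quantity
$$Q(t)=\|u_0^\mu\|^2-\|u^\mu(t)\|^2-\mu\int_0^ta(u^\mu,u^\mu).$$
We have $Q(0)=0$, and (2) gives $Q(t)\ge\mu\int_0^ta(u^\mu,u^\mu)\ge0$.

**Proposition 9 (stability).** *Let $z:[0,T]\to\mathcal T$ be Lipschitz with values in $H$, with $\partial_tz=PF$. Let $L\ge1$, and suppose that, uniformly in time,*
$$\|z\|_\infty+\|\nabla z\|_2+\|F\|_2\le M,\qquad\|z\|_{W^{1,\infty}}\le L,\qquad\|\partial_tz+P(z\cdot\nabla z)\|\le\varrho .$$
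*Then every energy solution satisfies, for $0\le s\le t\le T$,*
$$\|(u^\mu-z)(t)\|^2+Q(t)\le Ce^{CL(t-s)}\Big(\|(u^\mu-z)(s)\|^2+Q(s)+\mu^\sigma+\varrho^2\Big).$$
*The constant $C$ depends only on the lake, $\lambda$ and $M$.*

*Proof.* Suppose first that $\alpha<1$. Put
$$\delta=c_0\mu,\qquad v=B_\delta z,\qquad U=z-v,\qquad w=u^\mu-U,\qquad G=\|w\|^2+Q,$$
where $c_0\le\delta_0/2$ will be chosen below. By (12), $G$ is absolutely continuous and
$$G'+\mu a(w,w)=\mu a(U,U)-2(\partial_tU+u^\mu\cdot\nabla U,w).$$
Setting $Z=\partial_tv+v\cdot\nabla z+U\cdot\nabla v$, we have
$$\partial_tU+u^\mu\cdot\nabla U=(\partial_tz+z\cdot\nabla z)-Z+w\cdot\nabla z-w\cdot\nabla v .$$

Since $\partial_tv=B_\delta PF$, the bounds (3) and (9) and Lemma 5 give $\|Z\|_2\le C$. As $Z$ vanishes outside $S_\delta$, it follows that $\|Z\|^2\le C\delta^\alpha$. By (9), we also have $a(U,U)\le C\delta^{\alpha-1}$. Using (10), we obtain
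$$G'+\mu a(w,w)\le C\big(\mu\delta^{\alpha-1}+\delta^\alpha+\varrho^2\big)+CL\|w\|^2+C\delta\|\nabla w\|^2 .$$

The last constant is independent of $L$ and $\delta$. By Lemma 4, we can fix $c_0$, depending only on the lake, $\lambda$ and $M$, so that the last term is at most $\mu a(w,w)+\|w\|^2$. Then
$$G'\le CLG+C(\mu^\alpha+\varrho^2).$$
Grönwall's lemma and the bound $\|v\|^2\le C\delta^{1+\alpha}$ give the result.

If $\alpha\ge1$, the solution is free by Lemma 7. The same computation then applies with $v=0$, and $\mu a(U,U)\le C\mu$. ∎

## 4. Inviscid solutions and the proofs of Theorems 1 and 3

### 4.1 Elliptic estimates

We quote the following result from [1, Theorem 2.1]; its first estimate is due to [4]. Suppose the lake is simply connected and $f\in L^\infty$. Let $\psi$ be the unique solution of $\operatorname{div}(b^{-1}\nabla\psi)=f$ with $\psi\in H_0^1$ and $b^{-1/2}\nabla\psi\in L^2$. Put $Kf=b^{-1}\nabla^\perp\psi$. Then, for $2\le p<\infty$ and $0<\beta<1$,
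$$\|Kf\|_\infty+p^{-1}\|\nabla Kf\|_p\le C\|f\|_\infty,\qquad\|Kf\|_{C^{1,\beta}(\overline\Omega)}\le C_\beta\|f\|_{C^1(\overline\Omega)} .\tag{13}$$
We need a version that allows islands and Hölder data.

**Lemma 10.** *Let $v\in H$ with $f=\operatorname{curl}v\in L^\infty$. For $2\le p<\infty$ and $0<\gamma<1$,*
$$\|v\|_\infty+p^{-1}\|\nabla v\|_p\le C(\|f\|_\infty+\|v\|),\tag{14}$$
$$\|v\|_{C^{1,\gamma/2}(\overline\Omega)}\le C_\gamma\big(\|f\|_{C^\gamma(\overline\Omega)}+\|v\|\big).\tag{15}$$

*Proof.* *Step 1: in a simply connected lake, $K$ maps $C^\gamma$ to $C^{1,\gamma/2}$.* Let $\|f\|_{C^\gamma}\le1$. By extension and mollification, $f=\sum_{j\ge0}f_j$ with
$$\|f_j\|_\infty\le C2^{-j\gamma},\qquad\|f_j\|_{C^1}\le C2^{j(1-\gamma)} .$$
Take $\beta=1-\gamma/4$. By (13) and Morrey's inequality, $\|Kf_j\|_{C^\beta}\le C2^{-j\gamma}$ and $\|Kf_j\|_{C^{1,\beta}}\le C2^{j(1-\gamma)}$. Interpolation gives $\|Kf_j\|_{C^{1,\gamma/2}}\le C2^{-j\gamma/4}$, which is summable.

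*Step 2: $\|v\|_\infty\le C\Lambda$, where $\Lambda=\|f\|_\infty+\|v\|$.* On compact subsets of $\Omega$, (14) and (15) are the usual Calderón–Zygmund and Schauder estimates for the system formed by $\operatorname{curl}v=f$ and (5).

In $S$, the function $\psi=\varphi^{1+\alpha}Av$ solves $\operatorname{div}(b^{-1}\nabla\psi)=f$. Let $\Psi=\varphi^{1+\alpha}(1-k\varphi)$. For a large fixed $k$, on $S'=S_{1/(2k)}$ we have $\Psi\ge\varphi^{1+\alpha}/2$ and
$$\operatorname{div}(b^{-1}\nabla\Psi)=(1+\alpha)\Delta\varphi-k(2+\alpha)(|\nabla\varphi|^2+\varphi\Delta\varphi)\le-1 .$$
By (3) and the interior estimates, there is $C_1\ge1$ such that $\xi=(\pm\psi-C_1\Lambda\Psi)_+$ belongs to $H_0^1(S')$.

Test the inequality $\operatorname{div}\big(b^{-1}\nabla(\pm\psi-C_1\Lambda\Psi)\big)\ge0$ with $(1-\chi(\varphi/\delta))\xi$. Since $B_\delta(b^{-1}\nabla^\perp\xi)\to0$ in $H$, letting $\delta\to0$ gives $\int b^{-1}|\nabla\xi|^2\le0$. Hence $|\psi|\le C\Lambda\varphi^{1+\alpha}$ in $S'$.

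Now apply the scaled interior gradient estimate to
$$\Delta\psi-\alpha\varphi^{-1}\nabla\varphi\cdot\nabla\psi=bf$$
on discs $B(x,c\varphi(x))$ with $c$ small. It gives $|\nabla\psi|\le C\Lambda\varphi^\alpha$ near the shore, as required.

*Step 3: localization.* Fix $x_0\in\partial\Omega$. Choose a simply connected $C^3$ domain that agrees with $\Omega$ near $x_0$, and patch its defining function with $\varphi$. This gives a simply connected lake that coincides with $(\Omega,b)$ in a small disc about $x_0$. Let $\zeta$ be a cutoff supported in that disc and equal to $1$ near $x_0$. Then
$$\operatorname{div}\big(b^{-1}\nabla(\zeta\psi)\big)=\zeta f+2\nabla^\perp\zeta\cdot v+(\varphi\Delta\zeta-\alpha\nabla\varphi\cdot\nabla\zeta)Av .$$
By Step 2, the right side is bounded by $C\Lambda$. Applying (13) in the new lake and using a finite covering proves (14). Then $v$ and $Av$ are bounded in $C^\gamma$ by $C_\gamma\Lambda$, and Step 1 applied to the same equation proves (15). ∎

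We record two consequences. By Morrey's inequality with $p=4+|\log|x-\bar x||$, estimate (14) gives a log-Lipschitz bound for $|v(x)-v(\bar x)|$. By de Rham's theorem, elements of $H^\perp$ are gradients, so $\operatorname{curl}PF=\operatorname{curl}F$.

### 4.2 Proof of Theorem 1(i)

Let $u$ be any Yudovich solution, and let $f=\operatorname{curl}u$. We regularize $u$ with a mollifier that preserves gradients, of the kind used in [7].

Choose a smooth field $N$ with $N\cdot\nabla\varphi\ge2|\nabla\varphi|$ on $\partial\Omega$, and put $\Theta(x)=x+\epsilon N(x)$. There is $\epsilon_0\in(0,1/e]$ such that $\overline{B(\Theta(x),\epsilon)}\subset\Omega$ for all $x\in\overline\Omega$ and $0<\epsilon\le\epsilon_0$. With a standard mollifier $\eta_\epsilon$, set
$$J_\epsilon F=(\Theta')^{\mathsf T}\,(\eta_\epsilon*F)\circ\Theta ,$$
where $\Theta'$ is the Jacobian matrix. This operator maps gradients to gradients of functions in $C^\infty(\overline\Omega)$. Hence $PJ_\epsilon P=PJ_\epsilon$.

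The field $z=PJ_\epsilon u$ therefore satisfies
$$\partial_tz=-PJ_\epsilon(fu^\perp),\qquad\operatorname{curl}z=f_\epsilon:=(\det\Theta')\,(\eta_\epsilon*f)\circ\Theta .$$
Since $f$ is bounded and $u$ is bounded in $C^{1/2}$,
$$\|J_\epsilon u-u\|_\infty+\|J_\epsilon(fu^\perp)-f_\epsilon u^\perp\|_\infty\le C\epsilon^{1/2},\qquad\|f_\epsilon\|_\infty+\epsilon\|f_\epsilon\|_{C^1}\le C .$$

Lemma 10 gives $\|z\|_\infty+p^{-1}\|\nabla z\|_p\le C$ and $\|z\|_{C^{1,1/4}}\le C/\epsilon$. Compare $\nabla z(x)$ with its mean over $B(x,\epsilon^4)\cap\Omega$, and take $p=2+|\log\epsilon|$. This gives
$$\|\nabla z\|_\infty\le C(p\,\epsilon^{-8/p}+1)\le C|\log\epsilon| .$$
Using $z-u=P(J_\epsilon u-u)$ and $P(z\cdot\nabla z)=P(f_\epsilon z^\perp)$, we also get
$$\|z-u\|+\|\partial_tz+P(z\cdot\nabla z)\|\le C\epsilon^{1/2}.$$

Proposition 9 thus applies with $M$ independent of $\epsilon$, with $L=C|\log\epsilon|$, and with $\varrho^2=C\epsilon$. Put $Y=\|u^\mu-u\|^2+Q+\mu^\sigma$. We obtain a constant $k>0$ such that
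$$Y(t)\le C\epsilon^{-k(t-s)}\big(Y(s)+\epsilon\big)\qquad(0\le s\le t\le T,\ \ 0<\epsilon\le\epsilon_0).$$

If $e_\mu\le1$, then $Y\le C_2$ by (2). Let $\bar Y=\epsilon_0Y/C_2$ and choose $\epsilon=\bar Y(s)$. For $t-s\le1/(2k)$ this gives
$$\bar Y(t)\le C\,\bar Y(s)^{1-k(t-s)}\le C\,\bar Y(s)^{\exp(-2k(t-s))}.$$
After at most $2kT+1$ iterations we reach $Y(t)\le CY(0)^{\exp(-2kt)}$. Since $E\le Y$ and $Y(0)=e_\mu$, this proves (i). ∎

### 4.3 Proof of Theorem 3

*Uniqueness.* By Lemma 7 and Section 4.2, any two Yudovich solutions with the same initial value are limits of one family $u^\mu$. They are therefore equal.

*Existence.* Put $\Lambda=\|b\|_\infty\|\omega_0\|_\infty$ and consider the closed convex set
$$\mathcal K=\{v\in C([0,T];H):\ \|\operatorname{curl}v(t)\|_\infty\le\Lambda,\ \ \|v(t)\|\le e^{\Lambda t}\|u_0\|\ \text{ for all }t\}.$$
By Lemma 10, its elements are uniformly bounded and uniformly log-Lipschitz. Extend $v\in\mathcal K$ to $\mathbb R^2$ with these properties. Its flow $X_t$ and the inverse $X_t^{-1}$ are uniformly Hölder continuous on $[0,T]$.

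For such a field, every solution of the continuity equation in finite measures of bounded mass is the push-forward of its initial value by the flow [3]. The measure $b\mathbf 1_\Omega\,dx$ is a stationary solution. So $X_t$ preserves this measure and its support $\overline\Omega$. Consequently $\omega_v=\omega_0\circ X_t^{-1}$ satisfies $\partial_t(b\omega_v)+\operatorname{div}(b\omega_vv)=0$. Define
$$\Gamma v(t)=u_0-\int_0^tP(b\omega_vv^\perp).$$
Then $\operatorname{curl}\Gamma v=b\omega_v$ and $\|\Gamma v(t)\|\le e^{\Lambda t}\|u_0\|$, so $\Gamma\mathcal K\subset\mathcal K$. The image is uniformly Lipschitz in time with values in $H$, and bounded in $W^{1,4}$. It is therefore relatively compact.

If $v_n\to v$ in $\mathcal K$, the fields converge uniformly on $[0,T]\times\overline\Omega$, and so do their flows. For continuous $g$,
$$\int b\,\omega_{v_n}g=\int b\,\omega_0\,(g\circ X^n_t),$$
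so $\omega_{v_n}(t)\to\omega_v(t)$ weak-$*$. Together with compactness, this shows that $\Gamma$ is continuous. Schauder's theorem gives a fixed point $u$. It is a Yudovich solution, with $\omega=\omega_0\circ X_t^{-1}$.

*Regularity.* If $\omega_0$ is Hölder continuous, then $b\omega(t)$ is bounded in some $C^\gamma(\overline\Omega)$. By (15), $u$ is bounded in $C^{1,\gamma/2}$. Since it is continuous in $H$, it belongs to $C([0,T];C^1(\overline\Omega))$.

The flow and its inverse are then $C^1$ in $(t,x)$. Hence $\omega$ is Lipschitz, or $C^1$, whenever $\omega_0$ is. In the latter case $\partial_tu\in C([0,T];H)$ and $\operatorname{curl}\partial_tu=b\,\partial_t\omega\in C([0,T]\times\overline\Omega)$. By (14), $\partial_tu$ is continuous on $[0,T]\times\overline\Omega$. ∎

### 4.4 Proof of Theorem 1(ii)

By Theorem 3, Proposition 9 applies with $z=u$, $F=-u\cdot\nabla u$, $\varrho=0$ and $s=0$. Its conclusion gives $E(t)\le Ce_\mu$. ∎

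## 5. Proof of Theorem 2

Put
$$w=u^\mu-u,\qquad\ell=\sqrt\mu,\qquad\zeta(y)=1-\chi(y/\ell),\qquad I=\int_{\{\varphi>\ell/2\}}\varphi^{\alpha-2}\,dx .$$
For small $\mu$, the integral $I$ is comparable to $\ell^{\alpha-1}$ if $\alpha<1$, to $|\log\ell|$ if $\alpha=1$, and to $1$ if $\alpha>1$. In all cases,
$$\mu\sqrt I\asymp R_\alpha(\mu),\qquad\ell^{\alpha-1}\le CI .\tag{16}$$
By Theorem 3, $u\in C([0,T];C^1(\overline\Omega))$ and $\omega$ is Lipschitz. By (5), $|u\cdot\nabla\varphi|\le C\varphi$.

### 5.1 Upper bound

By Lemma 7, it suffices to treat free solutions. Differentiating (5) gives $|\nabla\operatorname{div}u|\le C/\varphi$. Also $|\nabla\operatorname{curl}u|=|\nabla(b\omega)|\le C/\varphi$. In the sense of distributions,
$$\operatorname{div}\Sigma(u)=\nabla^\perp\operatorname{curl}u+(2+\lambda)\nabla\operatorname{div}u .$$
It follows that
$$\big|\operatorname{div}\big(b\,\zeta(\varphi)\Sigma(u)\big)\big|\le C\,b\,\varphi^{-1}\mathbf 1_{\{\varphi\ge\ell/2\}} .$$

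Split $a(u,w)$ using $1=(1-\zeta)+\zeta$. Apply Cauchy–Schwarz to the first part, and integrate the second by parts. This gives
$$|a(u,w)|\le C\ell^{(1+\alpha)/2}a(w,w)^{1/2}+C\sqrt I\,\|w\| .$$
Since $\mu\ell^{1+\alpha}=\mu^2\ell^{\alpha-1}\le C\mu^2I$, Young's inequality yields
$$2\mu|a(u,w)|\le2\mu a(w,w)+\|w\|^2+C\mu^2I .$$

Now integrate (12) with $U=u$ and add (2):
$$\begin{aligned}\|w(t)\|^2&\le\|w(0)\|^2-2\int_0^t\big[(w\cdot\nabla u,w)+\mu a(w,w)+\mu a(u,w)\big]\\&\le\|w(0)\|^2+C\int_0^t\big(\|w\|^2+\mu^2I\big).\end{aligned}$$
Grönwall's lemma and (16) prove (i). ∎

### 5.2 Lower bound

We claim that there is $t_0\in(0,T]$, independent of $\mu$, with the following property. For each small $\mu$ there is $\Phi\in\mathcal T_c\cap C^2$, supported in $\{\varphi\ge\ell/2\}$, such that
$$|\nabla^j\Phi|\le C\varphi^{-1-j}\ \ (j=0,1,2),\qquad|u\cdot\nabla\Phi|\le C\varphi^{-1},\qquad\Big|\int_0^{t_0}a(u,\Phi)\Big|\ge cI .\tag{17}$$

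Assume this for the moment, and let $m=\sup_{[0,T]}\|w\|$. Subtracting the inviscid equation from (1) gives
$$\mu\int_0^{t_0}a(u,\Phi)=-\big[(w,\Phi)\big]_0^{t_0}+\int_0^{t_0}\big[(u\cdot\nabla\Phi,w)-(w\cdot\nabla u,\Phi)+(w\cdot\nabla\Phi,w)-\mu a(w,\Phi)\big].$$
Here $a(w,\Phi)=-\int w\cdot\operatorname{div}(b\Sigma(\Phi))$, and $\mu\varphi^{-2}\le4$ on the support of $\Phi$. By (17), each term linear in $w$ is therefore bounded by $Cm\sqrt I$. The quadratic term is bounded by $Cm^2/\mu$. Multiplying by $\mu$, we get
$$c\,(\mu\sqrt I)^2\le Cm\,\mu\sqrt I+Cm^2 .$$
Hence $m\ge c'\mu\sqrt I$, which is (ii) by (16). It remains to prove the claim.

*The shear stress at the shore.* Since $\tau\perp\nabla\varphi$,
$$\Xi:=\Sigma(u)\tau\cdot\nabla\varphi=|\nabla\varphi|^2\operatorname{curl}u+2(\partial_\tau u)\cdot\nabla\varphi .$$
On $\partial\Omega$ we have $\operatorname{curl}u=b\omega=0$ and $u\cdot\nabla\varphi=0$. Differentiating the latter along $\tau$ gives
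$$\Xi=-2\nabla^2\varphi(\tau,u),\qquad|\Xi|=2|\kappa|\,|u|\,|\nabla\varphi|^2\qquad\text{on }\partial\Omega .$$
By hypothesis, $\Xi(0,x_0)\ne0$ at some $x_0\in\partial\Omega$.

*The case $\alpha>1$.* Since $\Xi(0,\cdot)\not\equiv0$, we have $D^0u_0\not\equiv0$, so $a(u_0,u_0)>0$. By (9), $u_0-B_\delta u_0\to u_0$ in $V$. Mollifying as in Section 2.1, we find a fixed $\Phi\in\mathcal T_c\cap C^2$ with $a(u_0,\Phi)>0$. As $I\asymp1$, (17) holds for small $t_0$.

*The case $\alpha\le1$.* Here $I\to\infty$ as $\mu\to0$. Choose a small $t_0$ and a nonnegative bump function $g\in C_c^\infty(\mathbb R^2)$ concentrated near $x_0$. Then the continuous function
$$G(y)=\int_0^{t_0}\!\!\int_{\{\varphi=y\}}\frac{g\,\Xi}{|\nabla\varphi|}\,d\mathcal H^1\,dt,\qquad0\le y\le\delta_0,$$
satisfies $G(0)\ne0$. Set
$$\Phi=b^{-1}\nabla^\perp\big(b\,\zeta(\varphi)g\big)=h(\varphi)\,g\,\tau+\zeta(\varphi)\nabla^\perp g,\qquad h(y)=\zeta'(y)+\frac{\alpha\zeta(y)}y .$$
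For $j\le2$ we have $|h^{(j)}|\le Cy^{-1-j}\mathbf 1_{y\ge\ell/2}$. Together with $|u\cdot\nabla\varphi|\le C\varphi$, this gives the first two bounds in (17).

Next, $\nabla\Phi=h'(\varphi)\,g\,\tau\otimes\nabla\varphi+O(\varphi^{-1})$, and $b/\varphi$ is integrable. By the coarea formula,
$$\int_0^{t_0}a(u,\Phi)=\int_0^{\delta_0}y^\alpha h'(y)G(y)\,dy+O(1).$$
Since $h\ge\alpha\zeta/y$, integration by parts gives
$$\int_0^{\delta_0}y^\alpha h'\,dy=O(1)-\alpha\int_0^{\delta_0}y^{\alpha-1}h\,dy\le C-cI .$$
Finally, for each fixed $\eta\in(0,\delta_0)$,
$$\int_0^{\delta_0}y^\alpha|h'|\,|G-G(0)|\,dy\le CI\sup_{[0,\eta]}|G-G(0)|+C_\eta .$$
This error is therefore $o(I)$ as $\mu\to0$. The last bound in (17) follows, and the proof is complete. ∎

## 6. What is not settled

All the results require $\alpha>0$. We make no claim about a shore of positive depth.

For no-slip solutions with $0<\alpha<1$, we do not know whether the exponent $\alpha$ in Theorem 1(ii) is optimal. It cannot be raised above $(1+\alpha)/2$. Indeed, for $\alpha<1$, Cauchy–Schwarz in the variable $y$ gives the trace inequality
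$$\ell^{1+\alpha}\|w\|_{L^2(\partial\Omega)}^2\le C\big(\|w\|^2+\ell^2\|\nabla w\|^2\big),\qquad0<\ell\le\delta_0 .$$
For a no-slip solution, the trace of $w=u^\mu-u$ is $-u$. Take $\ell=\sqrt\mu$, integrate in time, and use Lemma 4. Whenever $u_0\not\equiv0$ on $\partial\Omega$, this gives $\sup_{[0,T]}E\ge c\,\mu^{(1+\alpha)/2}$ for small $\mu$.
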